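# The persistence exponent of homogeneous functionals of stable processes, with applications to random walks and the Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the persistence exponent of $\int_0^tV(Z_s)\,ds$, where $Z$ is any non-monotone strictly stable process of index $\alpha<2$ and $V$ is any signed power function for which the integral converges absolutely. The exponent is given by the first zero of an explicit integral of double sine functions. In general it depends on the degree of $V$. For degree at least $0$, the same exponent governs all random walks and Lévy processes attracted to $Z$. We also compute the Hausdorff dimension of the Lagrangian regular points of the inviscid Burgers equation with stable initial velocity.

## 1. Introduction and results

Let $Z$ be a strictly $\alpha$-stable Lévy process with $0<\alpha<2$ and $\rho=\mathbb P(Z_1>0)\in(0,1)$, normalized by
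$$\mathbb E e^{i\lambda Z_1}=\exp\big(-|\lambda|^\alpha e^{-i\pi\alpha(\rho-1/2)\operatorname{sgn}\lambda}\big).$$
Put
$$a=\alpha\rho,\qquad b=\alpha(1-\rho),\qquad \alpha_*=\min(1,\alpha).$$
Then $a,b\in(0,1]$. The process has no negative jumps iff $b=1$, and no positive jumps iff $a=1$.

Fix $\beta>-\alpha_*$ and $c_\pm>0$, and set $N=\alpha+\beta$. Define
$$V(z)=c_+|z|^\beta 1_{z>0}-c_-|z|^\beta 1_{z<0},\qquad A_t=\int_0^tV(Z_s)\,ds,\qquad T=\inf\{t:A_t\ge1\}.$$
The lower tail problem asks for the exponent $\theta$ in $\mathbb P(T>t)=t^{-\theta+o(1)}$.

### Previous results

**Homogeneous functionals.** For Brownian motion the problem was solved by Isozaki and Kotani [IK]. For $\alpha>1$ and $c_+=c_-$, Simon [S1] proved $\mathbb P(T>t)\le Ct^{-(\alpha-1)/2\alpha}$. He showed that this is sharp up to a logarithm, for every $\beta$, when $Z$ has no negative jumps. He also conjectured that $\mathbb ET^k<\infty$ if and only if $\mathbb EZ_T^{\alpha k}<\infty$.

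Profeta and Simon [PS] solved the linear case $V(z)=z$, in which $A_t$ is itself stable:
$$\mathbb P(T>t)\asymp t^{-\rho/(1+\alpha(1-\rho))}.\tag{1.1}$$
The general theory of Berger, Béthencourt and Tardif [BBT] requires a process that cannot change sign without touching $0$. To my knowledge, no exponent was known for a nonlinear $V$ when $Z$ has negative jumps.

**Universality.** Integrated centered random walks with finite variance have exponent $1/4$ [DDG, DW]. For $\alpha<2$, only certain walks attracted to spectrally positive laws have been treated [DDG, V]. The extension of the exponent in (1.1) to the domain of attraction is stated as an open conjecture in [BBT].

**Burgers equation.** The Lagrangian regular points have dimension $1/2$ for Brownian initial velocity (Sinai [Si]), and $1/\alpha$ for stable initial velocity without positive jumps (Bertoin [B2]). Janicki and Woyczynski [JW] conjectured the value $1/\alpha$ in general. Simon [S2] disproved this for $\alpha$ near $1$ and conjectured that the dimension is the positivity parameter of the initial velocity; see also [S1].

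### New results

Let $\Gamma_2$ be Barnes' double gamma function with periods $1$ and $N$. Let $S(z)=\Gamma_2(z)/\Gamma_2(1+N-z)$ be the double sine function. For $-1-N<\Re s<\alpha$ define
$$F(s)=\frac1{2\pi i}\int S(u)\,S(a-u)\,S(b+u-s)\,S(1+N+s-u)\;c_-^{u/N}c_+^{(s-u)/N}\,du.\tag{1.2}$$
The integral runs upwards along any vertical line on which the four arguments of $S$ have positive real part. Put
$$D(s)=N^{-s/N}\,\Gamma_2(1-s)/\Gamma_2(\alpha-s).$$

**Theorem 1.** *We have $F(0)>0$, and $F$ has a zero in $(0,\alpha_*)$. Let $\chi$ be its smallest positive zero and let $\theta=\chi/\alpha$. Then*
$$\mathbb P(T>t)\asymp t^{-\theta}\qquad(t\to\infty).$$
*Moreover,*
$$\mathbb EZ_T^s=\frac{D(0)F(0)}{D(s)F(s)}\quad(0<s<\chi),\qquad \mathbb EZ_T^\chi=\infty .$$
*In particular, Simon's moment conjecture holds for these functionals.*

**Proposition 2.** *Let $c_+=c_-$ and $\alpha>1$.*

1. *If $Z$ has no negative jumps, then $\theta=(\alpha-1)/2\alpha$ for every $\beta>-1$.*
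2. *If $Z$ has negative jumps, then $\theta$ depends on $\beta$. As $\beta\downarrow-1$ it tends to $(\alpha-1)/(2\alpha^2(1-\rho))$, which is strictly smaller than the exponent in (1.1).*

**Theorem 3 (universality).** *Let $\beta\ge0$. Let $\xi$ be a Lévy process, or let $\xi_t=U_{\lfloor t\rfloor}$ for a random walk $U$ started at $0$. Suppose that $\xi_n/\kappa_n\to Z_1$ in law for some $\kappa_n>0$. Then for every $x>0$,*
$$\mathbb P\Big(\int_0^sV(\xi_u)\,du<x\ \text{ for all }s\le t\Big)=t^{-\theta+o(1)}.$$
*In particular, the integrated walk or process has exponent $\rho/(1+\alpha(1-\rho))$.*

For the last result, let $\alpha>1$ and extend $Z$ to $\mathbb R$ with stationary independent increments. Consider $\partial_tu+u\,\partial_yu=0$ with $u(0,\cdot)=Z$. The set $\mathcal L_t$ of Lagrangian regular points at time $t$ is the set where
$$\Psi(y)=\int_0^yZ_v\,dv+\frac{y^2}{2t}$$
coincides with its convex minorant.

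**Theorem 4.** *For $1<\alpha<2$ and each $t>0$, almost surely*
$$\dim_H\mathcal L_t=\max\Big\{0,\ 1-\frac{2(1-\rho)}{1+\alpha\rho}\Big\}.$$

The dimension is $\alpha/(\alpha+2)$ in the symmetric case. Without negative jumps it is $\max\{0,1-2/\alpha^2\}$, so there is a transition at $\alpha=\sqrt2$. The two conjectured values $1/\alpha$ and $\rho$ are correct only in Bertoin's case.

We do not treat the principal value functionals with $\beta\le-1$, which are also considered in [S1].

**Method.** The harmonic equation for $(A,Z)$ becomes a $2\times2$ difference system after a Mellin transform. The main step is to solve this system by (1.2). This gives homogeneous martingales $h_\sigma$ of every degree $\sigma\in(0,\alpha_*)$, and $\chi$ is the degree at which they stop being strictly positive.

Scalar difference equations for stable processes were solved by double gamma and double sine functions in [KP, KK]. Integrals of the type (1.2) occur in Ruijsenaars' relativistic conical function [R2]. The link between $\theta$ and the moments of $Z_T$ comes from [S1, PS].

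Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Solving the difference system

We use the following standard facts; see [R1], and [FKV, R2] for (G4).

**(G1)** $\Gamma_2$ is meromorphic, has no zeros, and is positive on $(0,\infty)$. Its poles are the points $-j-kN$ with integers $j,k\ge0$. It satisfies $\Gamma_2(z+N)=\sqrt{2\pi}\,\Gamma_2(z)/\Gamma(z)$. As $|\Im z|\to\infty$ in a vertical strip,
$$\log\frac{\Gamma_2(z+p)}{\Gamma_2(z+q)}=\frac{q-p}N(z\log z-z)+O(\log|z|).$$

**(G2)** $S$ is holomorphic for $\Re z>0$, and
$$S(z)S(1+N-z)=1,\qquad S(z+N)=2\sin(\pi z)S(z),\qquad S(z+1)=2\sin(\pi z/N)S(z).$$

**(G3)** As $\Im z\to\pm\infty$, locally uniformly in $\Re z$ and $N$,
$$S(z)=\exp\Big(\mp\frac{i\pi}{2N}\Big[\big(z-\tfrac{1+N}2\big)^2-\tfrac{1+N^2}{12}\Big]\Big)\big(1+O(e^{-c|\Im z|})\big).$$

**(G4)** For $0<d<(1+N)/2$ and real $\tau$,
$$\int_{\mathbb R}|S(d+it)|^2e^{2\pi it\tau/N}dt=\sqrt N\,S(2d)\,\big|S(\tfrac{1+N}2-d+i\tau)\big|^2>0.$$

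Let $I_+(s,u)$ be the integrand in (1.2), and put
$$I_-(s,u)=S(u+N)\,S(a-u)\,S(b+u-s)\,S(1+s-u)\;c_-^{u/N}c_+^{(s-u)/N}.$$
Let $F_\pm(s)=\frac1{2\pi i}\int I_\pm(s,u)\,du$, each along a vertical line on which its four arguments have positive real part. Call such a line *admissible*. Admissible lines exist whenever $-1-N<\Re s<\alpha$, and $F_+=F$.

**Lemma 5.** *The functions $F_\pm$ are holomorphic on $-1-N<\Re s<\alpha$ and real for real $s$. On closed substrips, $|F_\pm(s)|\le Ce^{\pi b|\Im s|/N}$. Also $F_+(0)=F_-(0)>0$. For $-1<\Re s<\alpha$,*
$$\begin{aligned}
\sin\pi(s-b)\,F_+(s)+\sin(\pi b)\,F_-(s)&=c_+\sin(\pi s)\,F_+(s-N),\\
\sin(\pi a)\,F_+(s)+\sin\pi(s-a)\,F_-(s)&=-c_-\sin(\pi s)\,F_-(s-N).
\end{aligned}\tag{2.1}$$
*If $a=1$, then $F_+(1)<0$.*

*Proof.* **Bounds.** Put $p=|\Im u|$ and $q=|\Im(u-s)|$. By (G3),
$$|I_+|\le Ce^{\pi[(a-1-N)p+bq]/N},\qquad |I_-|\le Ce^{\pi[(a-1)p+(b-N)q]/N}.$$
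Since $q\le p+|\Im s|$, the first bracket is at most $b|\Im s|-(1+\beta)p$. The same holds for the second bracket if $b\ge N$. If $b<N$, the second bracket is at most $-(N-b)q$, and $F_-$ is then bounded on closed substrips.

As $\beta>-1$, this gives convergence, independence of the line, holomorphy and the stated bound. Reality follows by conjugation.

**The system.** By (G2),
$$\frac{I_-(s,u)}{I_+(s,u)}=\frac{\sin\pi u}{\sin\pi(u-s)},\tag{2.2}$$
$$\frac{c_+I_+(s-N,u)}{I_+(s,u)}=\frac{\sin\pi(u-s+b)}{\sin\pi(u-s)},\qquad
\frac{c_-I_-(s-N,u-N)}{I_+(s,u)}=\frac{\sin\pi(a-u)}{\sin\pi(u-s)}.$$
For $-1<\Re s<\alpha$, choose a line with
$$\max(0,\Re s-b)<\Re u<\min(a,1+\Re s).$$
It is admissible for all four integrands in these ratios. So (2.1) follows by integration from the elementary identities
$$\begin{aligned}
\sin\pi(s-b)\sin\pi(u-s)+\sin\pi b\,\sin\pi u&=\sin\pi s\,\sin\pi(u-s+b),\\
\sin\pi a\,\sin\pi(u-s)+\sin\pi(s-a)\sin\pi u&=-\sin\pi s\,\sin\pi(a-u).
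\end{aligned}$$

**The value at $0$.** We have $I_\pm(0,u)=S(a-u)S(b+u)(c_-/c_+)^{u/N}$. Move the line to $\Re u=(a-b)/2$ and apply (G4) with $d=\alpha/2$. This gives $F_+(0)=F_-(0)>0$.

**The case $a=1$.** Here $\alpha>1$ and $b=\alpha-1<N$. The second equation in (2.1) reads $F_-(s)=c_-F_-(s-N)$. Hence $c_-^{-s/N}F_-(s)$ extends to a bounded $N$-periodic entire function, which must be constant. By (2.2),
$$F_+(1)=-F_-(1)=-c_-^{1/N}F_-(0)<0.\qquad\square$$

Let $L$ be the generator of $Z$. Write $z_\pm^s=|z|^s1_{\pm z>0}$ and $G(s)=\Gamma(1+s)\Gamma(\alpha-s)/\pi$. For $\alpha-1<\Re s<\alpha$, as distributions on $\mathbb R$,
$$\begin{aligned}
Lz_+^s&=G(s)\big[\sin\pi(s-b)\,z_+^{s-\alpha}+\sin(\pi a)\,z_-^{s-\alpha}\big],\\
Lz_-^s&=G(s)\big[\sin(\pi b)\,z_+^{s-\alpha}+\sin\pi(s-a)\,z_-^{s-\alpha}\big].
\end{aligned}\tag{2.3}$$
This is the Lamperti–Kiu matrix of $Z$ [CPR, K]. It can be checked directly: $L$ has symbol $-(-i\lambda)^a(i\lambda)^b$, and $z_\pm^s$ has Fourier transform $\Gamma(1+s)(\pm i\lambda)^{-1-s}$. This gives (2.3) for $-1<\Re s<0$ as an identity of meromorphic families of distributions, and one continues in $s$.

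On the strip $-1-N<\Re s<\alpha_*$ define
$$m_\pm(s)=\frac{D(s)F_\pm(s)}{D(0)F(0)},\qquad f_s(z)=m_+(s)z_+^s+m_-(s)z_-^s.$$
The function $D$ is holomorphic there and positive for real $s$. By (G1) and the reflection formula,
$$D(s-N)=N\frac{\Gamma(\alpha-s)}{\Gamma(1-s)}D(s),\qquad G(s)\sin\pi s=s\,\frac{\Gamma(\alpha-s)}{\Gamma(1-s)}.$$
Therefore (2.1) and (2.3) give
$$Lf_s=\frac sN\,Vf_{s-N}\qquad(\alpha-1<\Re s<\alpha_*).\tag{2.4}$$
Also $m_\pm(0)=1$. By (G1) and Lemma 5, on closed substrips,
$$|m_\pm(s)|\le C(1+|s|)^Ce^{\pi(1+b-a)|\Im s|/2N}.\tag{2.5}$$

## 3. Homogeneous martingales

For $w=(x,z)$, let $\mathbb P_w$ be the law under which $Z_0=z$, and put
$$X_t=x-A_t,\qquad W_t=(X_t,Z_t).$$
For $x>0$ let $T=\inf\{t:X_t=0\}$. Theorem 1 concerns $w=(1,0)$. Write
$$r\circ w=(r^Nx,rz),\qquad R(w)=\max(|x|^{1/N},|z|),$$
$$\mathbb H=\{x\ge0\},\qquad \mathcal E=\{x=0,\ z\ge0\}.$$
Under $\mathbb P_w$, the process $(r\circ W_{t/r^\alpha})_t$ has law $\mathbb P_{r\circ w}$. We need two elementary facts.

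**(P1)** For $0<\gamma<\alpha$, we have $\mathbb E_w\sup_{t\le1}R(W_t)^\gamma\le C(1+R(w))^\gamma$.

**(P2)** Realize the process started from $z$ as $z+Z$. Then the path of $A$ on a bounded interval is continuous in $z$, in probability, for the uniform norm.

For $\beta\ge0$, (P1) follows from $\mathbb E\sup_{t\le1}|Z_t|^\gamma<\infty$ and $\beta<N$, and (P2) from bounded convergence.

For $\beta<0$, the density of $Z_t$ is at most $Ct^{-1/\alpha}$. So $\sup_z\mathbb E\int_0^1|z+Z_t|^{p\beta}dt<\infty$ for some $p>1$. This gives (P2) by uniform integrability. By the Markov property (Kac's moment formula), all moments of $\int_0^1|z+Z_t|^\beta dt$ are bounded in $z$, which gives (P1).

**Proposition 6.** *There are real functions $h_\sigma$ on $\mathbb H$, for $0\le\sigma<\alpha_*$, with the following properties.*

1. *They are jointly continuous in $\sigma$ and $w\ne0$. Also $h_0=1$ and $h_\sigma(r\circ w)=r^\sigma h_\sigma(w)$.*
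2. *$h_\sigma(x,0)=x^{\sigma/N}$ and $h_\sigma(0,z)=f_\sigma(z)$.*
3. *For $\sigma>0$ and $x>0$, the process $h_\sigma(W_{t\wedge T})$ is a $\mathbb P_w$-martingale.*

*Moreover, a.s. on $\{T<\infty\}$, $W$ is continuous at $T$ and $W_T\in\mathcal E$.*

*Proof.* **Construction.** Since $1+b-a<2$, we can fix $\phi$ with $\pi(1+b-a)/2<\phi<\pi$. The entire function
$$e(s)=\pi^{-1/2}\int_0^\infty e^{-(v+is)^2}dv$$
satisfies $e(s)+e(-s)=1$. In vertical strips it is bounded, and it has Gaussian decay as $\Im s\to-\infty$.

Let $m$ be $m_+$ or $m_-$. By (2.5), both $m(s)e(s)e^{i\phi s/N}$ and $m(s)e(-s)e^{-i\phi s/N}$ decay exponentially in closed substrips. Mellin inversion of these two functions gives complex measures $\mu_\pm$, each carried by the two rays $|\arg\zeta|=\phi$, such that
$$m_\pm(s)=\int\zeta^{s/N}\mu_\pm(d\zeta)\qquad(-1-N<\Re s<\alpha_*).$$
These integrals converge absolutely. Using principal branches, define
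$$h_\sigma(x,z)=\int\big(x+|z|^N\zeta\big)^{\sigma/N}\mu_{\operatorname{sgn}z}(d\zeta).\tag{3.1}$$
Both measures have mass $1$, so either sign may be used at $z=0$.

On the rays, $\big|x+|z|^N\zeta\big|\asymp x+|z|^N|\zeta|$. Properties 1 and 2 follow by dominated convergence. For $x>0$, (3.1) is defined and holomorphic on the whole half-plane $\Re\sigma<\alpha_*$, and $\partial_xh_\sigma=(\sigma/N)h_{\sigma-N}$.

**The equation.** We claim that for each $x>0$, as distributions in $z$,
$$Lh_\sigma=V\,\partial_xh_\sigma.\tag{3.2}$$
For $\psi\in C_c^\infty$ we have $L^*\psi=O((1+|z|)^{-1-\alpha})$. So both sides of (3.2), tested against $\psi$, are holomorphic in $\sigma$. We may therefore assume that $\sigma<-N$ is real.

Choose $s_0$ with $\max(0,\alpha-1)<s_0<\min(\alpha_*,N)$. This is possible because $\alpha<2$ and $\beta>-\alpha_*$. Put
$$B(s)=\frac{\Gamma((s-\sigma)/N)\,\Gamma(-s/N)}{2\pi iN\,\Gamma(-\sigma/N)}.$$
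Up to a polynomial factor, $B$ decays like $e^{-\pi|\Im s|/N}$. The Mellin–Barnes formula for a binomial and Fubini's theorem give, for $z\ne0$,
$$\begin{aligned}
h_\sigma(x,z)&=\int_{\Re s=s_0-N}B(s)\,x^{(\sigma-s)/N}f_s(z)\,ds\\
&=x^{\sigma/N}+\int_{\Re s=s_0}B(s)\,x^{(\sigma-s)/N}f_s(z)\,ds .
\end{aligned}$$
The only pole crossed between the two lines is $s=0$.

Apply $L$ to the second expression, using (2.4), and apply $V\partial_x$ to the first. Integration against a test function is justified because $\alpha-1<s_0<\alpha$. The two results agree, since
$$\frac sNB(s)=\frac{\sigma-s+N}NB(s-N).$$
This proves (3.2). For real $\sigma$ we now replace $h_\sigma$ by its real part. Properties 1 and 2 and equation (3.2) are preserved.

**The martingale.** Let $h=h_\sigma$ with $0<\sigma<\alpha_*$. Let $h^\varepsilon=h*\psi_\varepsilon$ be a standard mollification in $z$. It is smooth on $\{x>0\}$, and by (3.2),
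$$(L-V\partial_x)h^\varepsilon=(V\partial_xh)*\psi_\varepsilon-V\partial_xh^\varepsilon .$$
On $\{1/n\le x\le n,\ |z|\le n\}$, the right side is bounded by $C_n(1+|z|^\beta)$ uniformly in $\varepsilon$, because $\beta>-1$. It tends to $0$ for $z\ne0$.

Apply Itô's formula up to the exit time $T_n$ from this set, and let $\varepsilon\to0$. Since $|h^\varepsilon|\le C(1+R)^\sigma$, (P1) and dominated convergence show that $h(W_{t\wedge T_n})$ is a martingale.

We have $T_n<T$ and $T_n\uparrow T$. By quasi-left-continuity, $Z_T=Z_{T-}$ a.s. on $\{T<\infty\}$. Also $Z_{T-}\ge0$, since otherwise $X$ would be increasing just before $T$. Letting $n\to\infty$ and using (P1) again proves property 3. $\square$

## 4. The first zero of $F$

Let $\mathcal Q=\{x>0,\ z<0\}$.

**Lemma 7.**

(a) *Let $w=(x,z)$ with $x>0$, and let $\eta,t>0$. With positive $\mathbb P_w$-probability, $W$ hits $[x/2,2x]\times[-\eta,\eta]$ before time $t\wedge T$.*

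(b) *For every compact $K\subset\mathbb H\setminus\mathcal E$ there is an open set $O$, relatively compact in $\mathcal Q$, such that*
$$\inf_{w\in K,\ x>0}\mathbb P_w(T>1,\ W_1\in O)>0 .$$

*Proof.* (a) We may assume $|z|>\eta$. For any $t$, with positive probability $Z$ enters $[-\eta,\eta]$ before time $t$ and before leaving $[-|z|-1,|z|+1]$.

Indeed, if $Z$ can jump towards the origin, one jump does this. Otherwise $\alpha>1$. In that case, on the event that no jump before time $t$ exceeds $\varepsilon$ in size, $Z$ is a drift of order $\varepsilon^{1-\alpha}$ towards the origin plus a martingale of variance $O(\varepsilon^{2-\alpha})$. It cannot jump over the interval.

Until the entrance time, $V(Z)$ is bounded. So $X$ stays in $[x/2,2x]$ if $t$ is small.

(b) Let $x>0$. Consider starting points in $[x/2,2x]\times[-\eta,\eta]$. By scaling and (P1), the event $\{T>\eta^\alpha,\ Z_{\eta^\alpha}<0\}$ has probability at least $\mathbb P(Z_1<-1)-o(1)$ as $\eta\to0$. Once negative, $Z$ stays negative for a unit of time with positive probability. Together with (a), this gives $\mathbb P_w(T>1,W_1\in\mathcal Q)>0$.

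By (P2), the assertion then holds on a neighbourhood of $w$, with a suitable $O$. Near a point $(0,z)$ with $z<0$, use instead the event that $\sup_{t\le1}Z_t<z/2$. A finite cover of $K$ completes the proof. $\square$

**Proposition 8.** *$F$ has a smallest zero $\chi$ in $(0,\alpha_*)$. The function $h_\chi$ vanishes on $\mathcal E$ and is strictly positive on $\mathbb H\setminus\mathcal E$.*

*Proof.* Let $\Sigma=\mathbb H\cap\{R=1\}$, which is compact. We first show that $h_\sigma$ cannot be strictly positive on $\Sigma$ for every $\sigma<\alpha_*$.

If $a=1$, this follows from $F(1)<0$, because $h_\sigma(0,1)=m_+(\sigma)$ has the sign of $F(\sigma)$.

If $a<1$, take $\sigma\in(a,\alpha_*)$ and suppose that $h_\sigma\ge cR^\sigma$. Start from $(1,-1)$, and let $T'$ be the first passage time of $Z$ above $0$. It is a.s. finite and smaller than $T$. Optional stopping gives $\sup_t\mathbb E|Z_{t\wedge T'}|^\sigma<\infty$. By uniform integrability,
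$$\mathbb E[|Z_t|^a;\,t<T']\to0.$$
But this expectation equals $1$ for all $t$. Indeed, $|z|^{\alpha\rho}$ is a multiple of the renewal function of the ascending ladder heights, so it is invariant for the oscillating process $Z$ killed at $T'$ (Silverstein [Sil]; see also [B1]). This is a contradiction.

Since $h_0=1$, continuity now gives a smallest $\chi\in(0,\alpha_*)$ with $\min_\Sigma h_\chi=0$. In particular $h_\chi\ge0$, and $F>0$ on $[0,\chi)$.

Let $x>0$. Since $h_\chi(x',0)=x'^{\chi/N}$, the function $h_\chi$ is positive on $[x/2,2x]\times[-\eta,\eta]$ for small $\eta$. Lemma 7(a) and optional stopping give $h_\chi(x,z)>0$ for every $z$.

For $z<0$, let $x\downarrow0$ in
$$h_\chi(x,z)\ge\mathbb E_{(x,z)}\Big[h_\chi(x-A_1,Z_1);\ \sup_{t\le1}Z_t<0\Big].$$
Fatou's lemma gives $h_\chi(0,z)>0$.

The only possible zero of $h_\chi$ on $\Sigma$ is therefore $(0,1)$. Hence $m_+(\chi)=0$, that is, $F(\chi)=0$. $\square$

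## 5. Proof of Theorem 1

Write $h=h_\chi$. By homogeneity and Proposition 8,
$$h\le CR^\chi\ \text{ on }\mathbb H,\qquad h\ge c_0R^\chi\ \text{ on }\mathbb H\cap\{z\le0\}.\tag{5.1}$$
Fix $\gamma\in(\chi,\alpha)$. Put $\Phi=(1+R)^\gamma$ and $\tau_r=\inf\{t:R(W_t)>r\}$.

**Proposition 9.** *There is an open set $O$, relatively compact in $\mathcal Q$, such that the following holds. For all $w=(x,z)$ with $x>0$ and all $r\ge R(w)$,*
$$\mathbb P_w(\tau_r<T)\le C(R(w)/r)^\chi,\tag{5.2}$$
$$\mathbb E_w\big[\Phi(r^{-1}\circ W_{r^\alpha});\,T>r^\alpha\big]\le C(R(w)/r)^\chi.\tag{5.3}$$
*If also $z\le0$, then*
$$\mathbb P_w\big(T>2r^\alpha,\ r^{-1}\circ W_{2r^\alpha}\in O\big)\ge c(R(w)/r)^\chi.\tag{5.4}$$

*Proof.* By scaling, assume $R(w)=1$. Put
$$q(r)=\mathbb P_w(\tau_r<T),\qquad Q(r)=1+\sup_{1\le\ell\le r}\ell^\chi q(\ell).$$
From any starting point, $\tau_\ell$ has mean at most $C\ell^\alpha$. Decomposing at the times $\tau_{2^j}$ and using $\chi<\alpha$, we get
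$$\mathbb E_w[\tau_\ell\wedge T]\le C+C\sum_{1\le 2^j<\ell}2^{j\alpha}q(2^j)\le CQ(\ell)\,\ell^{\alpha-\chi}\qquad(\ell\ge1).\tag{5.5}$$

**Thin boxes are left quickly.** Let $\omega(\delta)$ be the supremum, over starting points, of the mean exit time of $W$ from $(0,\delta^N]\times[-1,1]$. We claim that $\omega(\delta)\to0$ as $\delta\to0$.

Fix $t>0$. Almost surely $A$ is not identically zero on $[0,t]$. By (P2) and compactness,
$$\sup_{|z|\le1}\mathbb P_{(x,z)}\Big(\sup_{s\le t}|A_s|\le\delta^N\Big)\to0 .$$
Once this supremum is at most $1/2$, the Markov property gives $\omega(\delta)\le2t$. The claim follows.

**Proof of (5.2).** Let $\varepsilon,\delta\in(0,1/2)$ and $r\ge\max(1/\varepsilon,1/\delta)$. Put $\tau'=\inf\{t:X_t>(\delta r)^N\}$. By right-continuity, $Z_{\tau'}\le0$. So (5.1) and optional stopping give
$$\mathbb P_w(\tau'<T)\le C(\delta r)^{-\chi}.$$

Let $\tau=\tau_r\wedge\tau'\wedge T$. Take a smooth $g$ with $0\le g\le1$, equal to $0$ on $[-1/2,1/2]$ and to $1$ outside $(-1,1)$. Dynkin's formula for $g(\cdot/r)$ gives
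$$\mathbb P_w(\tau_r<T\le\tau')\le\mathbb E_wg(Z_\tau/r)\le Cr^{-\alpha}\mathbb E_w\tau.$$
By the Markov property at $\tau_{\varepsilon r}$ and scaling,
$$\mathbb E_w\tau\le\mathbb E_w[\tau_{\varepsilon r}\wedge T]+q(\varepsilon r)\,r^\alpha\omega(\delta).$$
Combining these three bounds with (5.5),
$$r^\chi q(r)\le C\delta^{-\chi}+C\big(\varepsilon^{\alpha-\chi}+\varepsilon^{-\chi}\omega(\delta)\big)Q(r).$$

Choose $\varepsilon$, and then $\delta$, so that the coefficient of $Q(r)$ is at most $1/2$. For the remaining bounded range of $r$, use $q\le1$. Since $Q$ is finite and nondecreasing, we obtain $Q(r)\le C+Q(r)/2$. So $Q$ is bounded, which proves (5.2). By (5.5), also
$$\mathbb E_w[\tau_r\wedge T]\le Cr^{\alpha-\chi}.\tag{5.6}$$

**Proof of (5.3).** The event $\{\tau_r>r^\alpha\}$ contributes at most $2^\gamma\mathbb P_w(\tau_r\wedge T>r^\alpha)$, which is at most $Cr^{-\chi}$ by (5.6).

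By the Markov property and (P1), the complementary event contributes at most
$$C\,\mathbb E_w[(R(W_{\tau_r})/r)^\gamma;\ \tau_r<T].$$
We have $R(W_{\tau_r})\le r+|\Delta Z_{\tau_r}|$. The compensation formula for the jumps larger than $r$ bounds this expectation by
$$Cq(r)+C\,\mathbb E_w[\tau_r\wedge T]\int_r^\infty(y/r)^\gamma y^{-1-\alpha}dy\le Cr^{-\chi}.$$

**Proof of (5.4).** Write $\widetilde W=r^{-1}\circ W_{r^\alpha}$. The set $K=\{h\ge\varepsilon\Phi\}$ is a compact subset of $\mathbb H\setminus\mathcal E$, because $\gamma>\chi$. Since $h(W_T)=0$, the martingale property and (5.3) give
$$c_0\le h(w)=r^\chi\,\mathbb E_w[h(\widetilde W);T>r^\alpha]\le C\varepsilon+r^\chi\big(\max_Kh\big)\,\mathbb P_w(T>r^\alpha,\widetilde W\in K).$$
Fix $\varepsilon$ with $C\varepsilon\le c_0/2$. The last probability is then at least $cr^{-\chi}$. Lemma 7(b), scaling and the Markov property give (5.4). $\square$

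*Proof of Theorem 1.* The assertions about $F$ are in Lemma 5 and Proposition 8. Taking $w=(1,0)$ in (5.3) and (5.4) gives $\mathbb P(T>t)\asymp t^{-\chi/\alpha}$.

For $0<s<\chi$, the variable $\sup_{t\le T}R(W_t)^s$ is integrable by (5.2). Hence
$$1=h_s(1,0)=\mathbb Eh_s(W_T)=m_+(s)\,\mathbb EZ_T^s .$$
This is the stated formula. Since $m_+(s)\to0$ as $s\uparrow\chi$, we get $\mathbb EZ_T^\chi=\infty$. Thus, for $k>0$, each of $\mathbb ET^k$ and $\mathbb EZ_T^{\alpha k}$ is finite exactly when $k<\theta$. $\square$

*Proof of Proposition 2.* We may take $c_\pm=1$. Use the line $u=a/2+it$, which is admissible for $0\le s<b+a/2$.

If $b=1$, then (G2) gives
$$I_+=2|S(a/2+it)|^2\sin\big(\pi(a/2-s+it)/N\big).$$
So $F(s)$ is a positive multiple of $\sin(\pi(a/2-s)/N)$. As $N>a$, its first positive zero is $a/2=(\alpha-1)/2$.

In general, (G3) gives, as $t\to\pm\infty$,
$$I_+=\exp\Big(-\frac{\pi(1+\beta)|t|}N\pm\frac{i\pi b(2s+1+\beta)}{2N}\Big)\big(1+O(e^{-c|t|})\big).$$
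Hence, as $\beta\downarrow-1$, uniformly for $s\in[0,\alpha/2]$,
$$(1+\beta)F(s)\to\frac{\alpha-1}{\pi^2}\cos\frac{\pi bs}{\alpha-1}.$$
The first zero of the limit is simple and equals $(\alpha-1)/2b\le1/2<\alpha/2$. So $\chi\to(\alpha-1)/2b$.

At $\beta=1$, Theorem 1 and (1.1) give $\chi=a/(1+b)$. If $b<1$, this is strictly larger than the limit, because
$$2ab-(\alpha-1)(1+b)=(1-b)(1+b-a)>0.\qquad\square$$

## 6. Universality

In this section $\beta\ge0$. Call a sequence of càdlàg processes $\xi^n$ started at $0$ *approximating* if both of the following hold:

- $\xi^n\to Z$ in law in the Skorokhod topology;
- for each $t$, the variables $\sup_{s\le t}|\xi^n_s|^\gamma$ are uniformly integrable.

Let $\mathbb P_w^n$ be the law of $W$ when its second coordinate is $z+\xi^n$.

**Lemma 10.** *Let $K\subset\mathcal Q$ be compact. There are $c,C$ with the following property. For every sufficiently large $r$, every approximating sequence, and all sufficiently large $n$,*
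$$\mathbb E_w^n\big[\Phi(r^{-1}\circ W_{r^\alpha});\,T>r^\alpha\big]\le Cr^{-\chi}\Phi(w)\quad\text{whenever }x>0,\tag{6.1}$$
$$\mathbb P_w^n\big(T>2r^\alpha,\ r^{-1}\circ W_{2r^\alpha}\in O\big)\ge cr^{-\chi}\quad\text{whenever }w\in K.\tag{6.2}$$

*Proof.* Since $0\le\beta<N$, we have the pathwise bound
$$R(r^{-1}\circ W_{r^\alpha})\le C\Big(1+R(w)/r+\sup_{s\le r^\alpha}|\xi_s^n|/r\Big).$$
The $\gamma$-th moment of the last term converges to a limit independent of $r$. So for large $n$ and $R(w)\ge r/2$, the left side of (6.1) is at most $C(R(w)/r)^\gamma\le Cr^{-\chi}\Phi(w)$.

For the remaining starting points, by compactness it suffices to consider sequences $w_n\to w=(x,z)$. Use a Skorokhod representation. The function $V$ is locally bounded and continuous off $0$, and $z+Z$ spends zero time at $0$. Hence $X$ converges locally uniformly, and $W$ converges a.s. at each fixed time.

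Suppose $R(w)\le r/2$. By uniform integrability, the upper limit of the left side of (6.1) is at most
$$\mathbb E_w\Big[\Phi(r^{-1}\circ W_{r^\alpha});\ \min_{s\le r^\alpha}X_s\ge0\Big].$$
Apply (5.3) at $(x+\eta,z)$ and let $\eta\downarrow0$. This bounds the expectation by $C(R(w)/r)^\chi\le Cr^{-\chi}\Phi(w)$. So (6.1) holds with a larger constant.

The event in (6.2) is an open condition on $\min X$ and the endpoint. So (6.2) follows from (5.4) and Fatou's lemma. $\square$

*Proof of Theorem 3.* Put $\xi^n_t=\xi_{nt}/\kappa_n$. It is classical that $\kappa_n$ is regularly varying of index $1/\alpha$ and that $\xi^n\to Z$. Moments of every order below $\alpha$ stay bounded [AG], and this extends to running suprema by the maximal inequality of [M]. Thus $(\xi^n)$ is approximating.

Let $\Lambda_n(x,z)=(x/(n\kappa_n^\beta),\,z/\kappa_n)$. If $W$ is driven by $\xi$, then $(\Lambda_nW_{nt})_t$ is driven by $\xi^n$. Fix a large integer $m$ and put $r=m^{1/\alpha}$. The maps $\Lambda_{mn}$ and $w\mapsto r^{-1}\circ(\Lambda_nw)$ differ by a diagonal linear map that tends to the identity as $n\to\infty$.

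Take $n_0$ large. Put $n_k=m^kn_0$ and $t_k=n_1+\dots+n_k$, so that $t_k\asymp m^k$.

**Upper bound.** Iterating (6.1) with the Markov property gives
$$\mathbb P(T>t_k)\le\mathbb E[\Phi(\Lambda_{n_k}W_{t_k});T>t_k]\le(2Cm^{-\theta})^k\,\Phi(\Lambda_{n_0}(x,0)).$$
Therefore
$$\limsup_{t\to\infty}\frac{\log\mathbb P(T>t)}{\log t}\le-\theta+\frac{\log(2C)}{\log m}.$$
The constant $C$ does not depend on $m$, so we may let $m\to\infty$.

**Lower bound.** Put $x_1=c_-2^{-\beta}$. Let $K\subset\mathcal Q$ be a compact neighbourhood of $\overline O\cup(\{x_1\}\times[-3,-1/2])$. Iterating (6.2) gives
$$\mathbb P(T>2t_k\mid W_0=w)\ge(cm^{-\theta})^k\qquad\text{if }\Lambda_{n_0}w\in K.$$
Survival is monotone in the first coordinate. So this bound also holds when $\Lambda_{n_0}w\in[x_1,\infty)\times[-3,-1/2]$. It remains to reach this set from $(x,0)$ with positive probability.

Write $\kappa=\kappa_{n_0}$. The event $\{\xi_{n_0}\in(-2\kappa,-\kappa)\}$ has positive probability. Fix $\eta>0$. Consider the times $u\in[0,n_0]$ for which
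$$\xi_u>\sup_{[0,n_0]}\xi-\eta\qquad\text{and}\qquad\operatorname{Leb}\{v\le n_0:\xi_v>\xi_u\}<\eta.$$
These two conditions define nested sets of positive measure. For a walk, take instead an integer time at which the maximum is attained.

Shift the increments cyclically at such a time $u$. The new path has the same negative endpoint, stays below $\eta$, and spends time less than $\eta$ above $0$. Deterministic cyclic shifts (integer ones for a walk) preserve the law. By Fubini's theorem, paths with these three properties therefore have positive probability. For small $\eta$ they satisfy $T>n_0$.

By the invariance principle, with positive probability $\xi$ then stays in $[-3\kappa,-\kappa/2]$ during $[n_0,2n_0]$. This increases $X$ by at least $x_1n_0\kappa^\beta$, so the required set is reached. Hence
$$\liminf_{t\to\infty}\frac{\log\mathbb P(T>t)}{\log t}\ge-\theta+\frac{\log c}{\log m}.$$
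Let $m\to\infty$. $\square$

## 7. The Burgers equation

We prove Theorem 4 for $t=1$; the value of $t$ plays no role. We apply the preceding results to $-Z$, with $V(z)=z$. By (1.1), the exponent is
$$\theta'=\frac{1-\rho}{1+\alpha\rho}.$$
Put $\chi'=\alpha\theta'$. The use of persistence bounds to cover $\mathcal L_1$ goes back to Sinai [Si] and Molchan and Khokhlov [MK].

### Upper bound

Let $W$ be driven by $\xi_u=-Z_u-u$. Since $\alpha>1$, the processes $(\lambda^{-1/\alpha}\xi_{\lambda u})_u$ are approximating along any sequence $\lambda\downarrow0$. So for each large $r$, (6.1) holds at all time scales $\lambda\le\lambda_0(r)$.

Start at the scale $\lambda=R(w)^\alpha$. Iterate (6.1), multiplying the scale by $r^\alpha$ at each step, until it exceeds $\lambda_0(r)$. Each step contributes a factor $Cr^{-\chi'}$. Taking $r$ large gives, for every $0<p<\chi'$,
$$\mathbb P(T=\infty\mid W_0=w)\le C_pR(w)^p.\tag{7.1}$$

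Let $I=[y_0,y_1]$ have length $\varepsilon\le1$. Let $J$ be the oscillation on $I$ of $\Psi'(y)=Z_y+y$. Suppose that $y\in I\cap\mathcal L_1$. Then $\Psi$ has a global supporting line at $y$, with slope between $\Psi'(y-)$ and $\Psi'(y)$. Consequently, for all $v\ge0$,
$$\varepsilon J+\int_0^v\big(J+\Psi'(y_1+u)-\Psi'(y_1)\big)du\ge0,$$
$$\varepsilon J+\int_0^v\big(J+\Psi'(y_0)-\Psi'(y_0-u)\big)du\ge0 .$$

The two increment processes are copies of $-\xi$, independent of each other and of $J$. Each inequality implies $T=\infty$ from the starting point $w=(2\varepsilon J,-J)$. This point satisfies $R(w)\le2(J+\varepsilon^{1/\alpha})$. For $p<\min(\chi',\alpha/2)$, (7.1) gives
$$\mathbb P(I\cap\mathcal L_1\ne\emptyset)\le C\,\mathbb E(J+\varepsilon^{1/\alpha})^{2p}\le C\varepsilon^{2p/\alpha}.$$

Covering bounded intervals by dyadic intervals yields $\dim_H\mathcal L_1\le1-2p/\alpha$ a.s. Letting $p$ increase gives
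$$\dim_H\mathcal L_1\le\max(0,1-2\theta').$$

### Lower bound

Assume $2\theta'<1$ and fix $0<d<1-2\theta'$. Put
$$Y_y(v)=\int_0^v(Z_{y+u}-Z_y)\,du,\qquad v\in\mathbb R .$$
For fixed $y$, the two halves of $Y_y$ are independent copies of the integral of $Z$. For $y\in[2,3]$, let $E_\varepsilon(y)$ be the event that $Y_y>-\varepsilon^{1+1/\alpha}$ on $[-1,1]$. By (1.1) and scaling,
$$p_\varepsilon:=\mathbb P(E_\varepsilon(y))\asymp\varepsilon^{2\theta'}.$$

For $y<y'$, keep only four of the constraints: those to the left of $y$, to the right of $y'$, from $y$ up to the midpoint, and from $y'$ down to the midpoint. They involve disjoint increments. So
$$\mathbb P(E_\varepsilon(y)\cap E_\varepsilon(y'))\le C\varepsilon^{2\theta'}\Big(\frac\varepsilon{y'-y}\Big)^{2\theta'}\le Cp_\varepsilon^2\,(y'-y)^{-2\theta'}.$$

The random measures $\nu_\varepsilon(dy)=p_\varepsilon^{-1}1_{E_\varepsilon(y)}dy$ on $[2,3]$ thus have expected mass $1$. The second moments of their masses and their expected $d$-energies are bounded. By the Paley–Zygmund and Markov inequalities, with probability at least $c>0$ the measure $\nu_\varepsilon$ has mass at least $1/2$ and $d$-energy at most $C$. With probability at least $c$, this happens for infinitely many $\varepsilon=1/n$.

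On that event, a subsequential weak limit is nonzero and has finite $d$-energy. It has no atoms, so it does not charge the jump times of $Z$. Every other point $y$ of its support is a limit of points $y_n$ for which $E_{\varepsilon_n}(y_n)$ holds, with $\varepsilon_n\to0$. Hence $Y_y\ge0$ on $[-1,1]$.

By Frostman's criterion and scaling, each set
$$\mathcal G_k=\{y\in[2\cdot4^k,\,3\cdot4^k]:\ Y_y\ge0\text{ on }[-4^k,4^k]\}$$
has dimension at least $d$ on an event of probability at least $c$. This event depends only on the increments of $Z$ in $[4^k,4^{k+1}]$. These events are independent, so a.s. infinitely many of them occur.

Finally, $Z_u/u\to0$ a.s. as $|u|\to\infty$, since $\alpha>1$. Hence, for all large $k$, all $y\in\mathcal G_k$ and all $|v|\ge4^k$,
$$|Y_y(v)|\le2|v|\sup_{|u|\le4|v|}|Z_u|<v^2/2 .$$
For these $y$, and every $v\ne0$,
$$\Psi(y+v)-\Psi(y)-v\Psi'(y)=Y_y(v)+v^2/2>0.$$
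So $\mathcal G_k\subset\mathcal L_1$ for all large $k$, and $\dim_H\mathcal L_1\ge d$ a.s. Letting $d\uparrow1-2\theta'$ proves Theorem 4. $\square$

At each point constructed above, the supporting line touches $\Psi$ only at that point. The dimension is therefore unchanged if regular points are defined as the unique minimizers in the Hopf–Cole formula.
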